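\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{\operatorname{D}^{\mathrm{b}}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\BP}{\operatorname{BP}}
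\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rH}{\widetilde{H}}

\title{Koszul Duality for Permutahedral Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanchez showed that Schubert matroids and Schubert delta matroids index tilting bundles on the permutahedral varieties of types $A$ and $B$. We determine the homological structure of the two tilting algebras. We realize their simple modules as shifts of explicit sheaves and compute all extensions between them. The nonzero extensions are governed by ribbons between lattice paths.

It follows that both algebras are Koszul and higher representation infinite, and that every interval in the weak order on Schubert matroids is Cohen--Macaulay. In type $A$, the cuspidal simple modules are exactly the sheaves in the exceptional collection of Castravet and Tevelev on the Losev--Manin space. This answers a question of Sanchez and shows that their collection becomes strong after shifts. Finally, we show that every matroid has a minimal resolution by Schubert matroids, whose Betti numbers are given by the cohomology of intervals in its lattice of cyclic flats.
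\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tilting bundle $\cT$ on a smooth projective variety $X$ identifies $\D(X)$ with the derived category of modules over the finite-dimensional algebra $A=\End(\cT)$. To compute with this equivalence one needs the objects of $\D(X)$ that correspond to the simple $A$-modules, together with the extensions between them. These determine the quiver of $A$, the degrees of its relations, and the terms of the resolution of any sheaf by summands of $\cT$.

Beilinson's tilting algebra for projective space has two further properties that make these computations especially simple:
\begin{itemize}
\item (Koszulity) It is graded so that every simple module has a linear projective resolution \cite{BGS}.
\item (Minimal global dimension) Its global dimension equals $\dim X$, which is the smallest value possible.
\end{itemize}
The second property makes $A$ \textbf{higher representation infinite} in the sense of Herschend, Iyama, and Oppermann \cite{HIO,BH}. It is much more restrictive than the existence of a tilting bundle. Among surfaces, for instance, it can be achieved only on weak del Pezzo surfaces \cite{Tom1}. Tomonaga also studied it for toric Fano stacks of Picard number at most two \cite{Tom2}.

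In \cite{San}, Sanchez proved King's conjecture \cite{King} for the permutahedral variety $\Perm_n$ and its type $B_n$ analogue $\Perm_n^B$. His tilting bundles are sums of the nef line bundles $\cL_\Omega$ attached to the polytopes $\Omega$ of Schubert matroids and Schubert delta matroids. We call these \textbf{Schubert polytopes}. In this paper, we show that both tilting algebras share the two properties of Beilinson's algebra.

Throughout, $X$ is $\Perm_n$ or $\Perm_n^B$. It is convenient to dualize Sanchez's bundle, so we put
\[\cT=\bigoplus_\Omega \cL_\Omega^{-1}\quad\quad\text{and}\quad\quad A=\End(\cT),\]
where $\Omega$ runs over Schubert polytopes up to translation. We call $A$ the \textbf{Schubert algebra}. Dualizing replaces the algebra by its opposite, which affects neither property. Let $S_\Omega\in\D(X)$ be the object corresponding to the simple module at $\Omega$.

\subsection{The Simple Modules}

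Every Schubert polytope is cut out of a cube, or of a hypersimplex in type $A$, by inequalities indexed by a chain of sets $\cF(\Omega)$. In type $A$ this is the chain of proper non-empty cyclic flats. The chain determines a torus orbit closure $Z_{\cF(\Omega)}\subseteq X$, and we define
\[\cE_\Omega=\cL_\Omega^{-1}\otimes\cO_{Z_{\cF(\Omega)}}.\]
We say that $\Omega$ is \textbf{cuspidal} if no coordinate is constant on it, that is, if it has no loops or coloops.

\begin{maintheorem}\label{main:simples}
If $\Omega$ is cuspidal, then $S_\Omega\cong\cE_\Omega$. In general, $S_\Omega\cong\pi^!\cE_{\overline\Omega}$, where $\overline\Omega$ is obtained by deleting the constant coordinates of $\Omega$ and $\pi$ is the map that forgets those coordinates.
\end{maintheorem}

Before Sanchez's work, Castravet and Tevelev \cite{CT} had constructed a full exceptional collection of sheaves in the cuspidal part of $\D(\Perm_n)$. Sanchez noticed that their $n-1$ line bundles come from uniform matroids, and asked how their torsion sheaves are related to matroids. Their sheaves are exactly the $\cE_\Omega$ for cuspidal $\Omega$, so Theorem \ref{main:simples} answers this question: the two collections are dual to each other.

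\subsection{Ribbons and Koszulity}

A Schubert polytope is encoded by a flag of sets and a lattice path. Let $d(\Omega)$ be the area under the path, which is the dimension of the corresponding Schubert variety. Our main calculation, Theorem \ref{thm:ribbon}, gives the dimension of every extension group between simple modules. A nonzero group can occur only when the two paths differ by at most one at each step, so that the region between them is a union of ribbons. The degree of the extension is the area of this region.

\begin{maintheorem}\label{main:koszul}
If $\Ext^p(S_\Omega,S_{\Omega'})\neq0$, then $p=d(\Omega')-d(\Omega)$ and $p\le\dim X$. Consequently:
\begin{enumerate}
\item The Schubert algebra is Koszul.
\item The Schubert algebra has global dimension $\dim X$ and is $(\dim X)$-representation infinite.
\item The objects $S_\Omega[d(\Omega)]$, ordered by non-decreasing $d(\Omega)$, form a full strongly exceptional collection for $\D(X)$.
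\end{enumerate}
\end{maintheorem}

In particular, the collection of Castravet and Tevelev becomes strongly exceptional after shifts. Theorem \ref{main:koszul} also shows that intervals in the weak order on Schubert matroids are Cohen--Macaulay. It gives a resolution of the diagonal of length $\dim X$ and a non-commutative crepant resolution of the anticanonical ring. Hanlon, Hicks, and Lazarev \cite{HHL} constructed resolutions of the diagonal of this length on all smooth toric varieties, but their line bundles need not form an exceptional collection.

\subsection{Resolutions of Matroids}

Derksen and Fink \cite{DF} proved that the indicator function of a matroid polytope is a unique integer combination of those of Schubert matroids. Hampe \cite{Ham} expressed the coefficients through Möbius numbers of chains of cyclic flats. Such identities were lifted to exact sequences in \cite{San} and \cite{EMPV}. Knowing the simple modules lets us find the smallest such sequence.

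Let $M$ be a loopless and coloopless matroid on $[n]$, and let $\cZ(M)$ be its lattice of cyclic flats. For a chain $\cF:\emptyset=F_0\subsetneq\cdots\subsetneq F_t=[n]$ in $\cZ(M)$, let $\Omega_\cF$ be the Schubert polytope whose cyclic flats are the $F_i$, with their ranks in $M$.

\begin{maintheorem}\label{main:betti}
There is a minimal equivariant exact sequence on $\Perm_n$
\[0\to\cL_{\BP(M)}\to\bigoplus_\cF\cL_{\Omega_\cF}^{\oplus\beta_0(\cF)}\to\bigoplus_\cF\cL_{\Omega_\cF}^{\oplus\beta_1(\cF)}\to\cdots\to0,\]
whose multiplicities are given by
\[\sum_p\beta_p(\cF)\,q^p=\prod_{i=1}^t\ \sum_p\dim\rH^{p-1}\big((F_{i-1},F_i)\big)\,q^p.\]
Here $(F_{i-1},F_i)$ is the order complex of the open interval in $\cZ(M)$.
\end{maintheorem}

The lattice of cyclic flats thus plays the role that the lcm-lattice plays for monomial ideals \cite{GPW}. Setting $q=-1$ recovers the coefficients of the Derksen--Fink expansion.

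Our results concern the structure of these two families of algebras. We do not settle the general question behind \cite{San}, of which smooth projective toric varieties have tilting bundles. See Section \ref{sec:other}.

\section{Notation and Background}

We work over an algebraically closed field $\kk$ of characteristic $0$. Reduced cohomology has coefficients in $\kk$, and $\rH^{-1}(\emptyset)=\kk$.

\subsection{The Permutahedral Varieties}

We treat both types at once. In type $A$, an \textbf{admissible set} is any subset of $[n]$. In type $B$, it is a subset of $[\pm n]$ that contains no pair $\{i,-i\}$. Put $e_{-i}=-e_i$, and define affine functions on $\RR^n$ by
\[y_i=x_i,\quad\quad y_{-i}=1-x_i,\quad\quad y(F)=\sum_{s\in F}y_s.\]
The rays of the fan of $X$ are the linear parts of the functions $y(F)$ for non-empty admissible $F$. In type $A$ we work modulo $y([n])$ and omit $F=[n]$. The cones correspond to chains of such sets. The maximal cones correspond to \textbf{flags} $I_j=\{s_1,\ldots,s_j\}$ of admissible sets, where $0\le j\le n$.

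Let $T=(\kk^*)^n$. In type $A$ it acts on $X$ through its quotient by the diagonal. A \textbf{generalized permutahedron} is a lattice polytope $P\subseteq\RR^n$ whose edges are parallel to roots. It defines a $T$-equivariant nef line bundle $\cL_P$, and $\cL_{P+Q}=\cL_P\otimes\cL_Q$. Let $r_P(F)$ be the maximum of $y(F)$ on $P$. For a chain $\cF$, the functions $y(F)$ with $F\in\cF$ attain their maxima simultaneously on a face $P^\cF$.

Let $D_F$ be the divisor of the ray $F$ and let $Z_\cF=\bigcap_{F\in\cF}D_F$. The restriction of $\cL_P$ to $Z_\cF$ is the nef line bundle of $P^\cF$. We will use the following description of extensions, on $X$ and on each $Z_\cF$.

\begin{theorem}[\cite{ABKW,AP}, see also \cite{San}]\label{thm:difference}
For equivariant nef line bundles on a projective toric variety,
\[\Ext_T^p(\cL_P,\cL_Q)\cong\rH^{p-1}(P\setminus Q).\]
\end{theorem}

The formula remains valid when $T$ acts with a kernel. If the kernel acts on the two bundles by different characters, then $P$ and $Q$ are disjoint and both sides vanish.

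The successive differences of a chain $\emptyset\subsetneq G_1\subsetneq\cdots\subsetneq G_u$ are its \textbf{blocks}. In type $A$ we also count $[n]\setminus G_u$ as a block. In type $B$ we call the coordinates that do not occur in $G_u$ the \textbf{free part}. The variety $Z_\cG$ of the chain is a product of type $A$ permutahedral varieties, one for each block. In type $B$ there is one more factor, the type $B$ variety of the free part. For a block $B$, let
\[\Delta_a(B)=\{y\in[0,1]^B\;\vert\;y(B)=a\},\]
and let $\Diamond=\conv(\pm e_i)$ be the cross-polytope of the free part. If the free part is empty, then $\Diamond=\{0\}$.

\begin{lemma}\label{lem:conormal}
Let $G\in\cG$, and let $B$ be the block just before $G$. Then $\cO(-D_G)|_{Z_\cG}$ is the nef line bundle of $-\Delta_1(B)+\Delta_1(B')$ if $G$ is followed by a block $B'$. It is that of $-\Delta_1(B)+\Diamond$ if $G$ is followed by the free part. Here $\Delta_1(B)$ is viewed as $\conv(e_s\;\vert\;s\in B)$.
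\end{lemma}

\begin{proof}
It suffices to compare characters at the fixed points. Consider a flag through $\cG$ with $G=I_j$. Its vertex of a generalized permutahedron $P$ is given by $y_{s_i}=r_P(I_i)-r_P(I_{i-1})$. Twisting by $\cO(-D_G)$ lowers $r_P(I_j)$ by one, which moves this vertex by $-e_{s_j}+e_{s_{j+1}}$, where $e_{s_{n+1}}=0$. This is the vertex of the stated polytope for the same flag.
\end{proof}

\subsection{Schubert Polytopes}

\begin{definition}
For a flag $I$ and a word $w\in\{0,1\}^n$, the \textbf{Schubert polytope} is
\[\Omega(I,w)=\{x\in[0,1]^n\;\vert\;y(I_j)\le w_1+\cdots+w_j\text{ for all }j\},\]
where in type $A$ we require equality for $j=n$.
\end{definition}

These are the base polytopes of Schubert matroids in type $A$ and the feasible polytopes of Schubert delta matroids in type $B$ \cite{DF,EFLS}. The point with $y_{s_j}=w_j$ shows that $r_\Omega(I_j)=w_1+\cdots+w_j$. We think of these partial sums as a lattice path.

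The \textbf{essential chain} $\cF(\Omega)$ consists of the $I_j$ with $(w_j,w_{j+1})=(0,1)$. In type $A$ we require $j<n$, and in type $B$ we set $w_{n+1}=1$. The inequality for $I_j$ follows from the one for $I_{j-1}$ if $w_j=1$, and from the one for $I_{j+1}$ if $w_{j+1}=0$. Thus only the inequalities in $\cF(\Omega)$ are needed. In particular,
\begin{equation}\label{eq:anyflag}
\Omega=\Omega(I',w)\quad\text{for every flag $I'$ through $\cF(\Omega)$.}
\end{equation}

The \textbf{core} of $\Omega$ is the face $C(\Omega)=\Omega^{\cF(\Omega)}$. It consists of the points of the cube where all essential inequalities are equalities, together with the equation for $[n]$ in type $A$. On each block the word has the form $1\cdots10\cdots0$, and on the free part it is $1\cdots1$. So the core is a product of hypersimplices $\Delta_a(B)$ and, in type $B$, the cube of the free part.

The initial zeros of $w$, and in type $A$ the final ones, give coordinates that are constant on $\Omega$. Every other coordinate is already non-constant on $C(\Omega)$. Deleting or inserting constant coordinates takes Schubert polytopes to Schubert polytopes. Define
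\[d(\Omega)=\sum_{j=1}^nr_\Omega(I_j)-\begin{cases}\binom{k+1}{2}&\text{in type $A$, where $k=r_\Omega([n])$,}\\0&\text{in type $B$.}\end{cases}\]
In type $A$ this counts the pairs $i<j$ with $(w_i,w_j)=(1,0)$. In both types it is unchanged when constant coordinates are deleted.

\begin{lemma}\label{lem:core}
Let $\Omega$ and $\Theta$ be Schubert polytopes with $\Theta^{\cF(\Omega)}=C(\Omega)$. Then $\Theta=\Omega$. Moreover, the essential chain and the word depend only on the polytope.
\end{lemma}

\begin{proof}
The polytope $\Theta$ satisfies the essential inequalities of $\Omega$, so $C(\Omega)\subseteq\Theta\subseteq\Omega$. Hence $\Theta$ and $\Omega$ have the same constant coordinates, and we delete them.

A point $z$ in the relative interior of $C(\Omega)$ now lies in the open cube. Near $z$, the polytope $\Theta$ is therefore cut out by its essential inequalities alone. For $F\in\cF(\Omega)$, the function $y(F)$ is maximized on $\Theta$ at $z$. So the ray of $F$ lies in the cone of the chain $\cF(\Theta)$, which forces $F\in\cF(\Theta)$.

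By \eqref{eq:anyflag}, a flag that defines $\Theta$ then also defines $\Omega$. Both words record the vertex of the common face $C(\Omega)$ selected by this flag, so they agree and $\Theta=\Omega$. Applying this argument to two presentations of one polytope proves the last statement.
\end{proof}

\subsection{The Schubert Algebra}

Let $\bS$ be the set of all lattice translates of Schubert polytopes, ordered by inclusion. The members of $\bS$ inside $[0,1]^n$ are the Schubert polytopes. The function $d$ extends to a translation-invariant function on $\bS$.

The next lemma is a slight extension of the contractibility results in \cite{San}, and uses the same idea of retracting to a greedy vertex.

\begin{lemma}\label{lem:contractible}
Let $P$ be a generalized permutahedron contained in a lattice translate of $[0,1]^n$, and let $\Theta\in\bS$. Then $P\setminus\Theta$ is empty or contractible.
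\end{lemma}

\begin{proof}
Translate so that $\Theta=\Omega(I,w)$. We may assume that $P$ meets $\Theta$. The set $P\cap[0,1]^n$ is a face of $P$. If it is a proper face, then $P\setminus\Theta$ is star-shaped about any relative interior point of $P$. Otherwise, $P\setminus\Theta$ is the set of points of $P$ where $y(I_j)>r_\Theta(I_j)$ for some $j$. If non-empty, this set is star-shaped about the vertex of $P$ that maximizes every $y(I_j)$.
\end{proof}

\begin{theorem}[\cite{San}]\label{thm:sanchez}
The line bundles $\cL_\Omega$, one for each translation class in $\bS$, form a full strongly exceptional collection for $\D(X)$.
\end{theorem}

The same then holds for their duals. The torus grades $A$ by $\ZZ^n$, and graded $A$-modules are the finite-dimensional representations of the poset $\bS$. An equivariant complex $\mathcal{K}$ corresponds to the complex of representations
\[\Theta\mapsto\RHom_T(\cL_\Theta^{-1},\mathcal{K}).\]
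The bundle $\cL_\Omega^{-1}$ is the projective representation supported on the $\Theta$ that contain $\Omega$. For $\Omega\in\bS$, let $S_\Omega$ be the simple representation at $\Omega$. Forgetting the grading gives
\begin{equation}\label{eq:forget}
\Ext^p(S_\Omega,S_{\Omega'})=\bigoplus_{m\in\ZZ^n}\Ext_T^p(S_{\Omega+m},S_{\Omega'}).
\end{equation}

As for any poset \cite{Cib}, the group $\Ext_T^p(S_\Omega,S_{\Omega'})$ vanishes unless $\Omega\subseteq\Omega'$. It is $\kk$ in degree $0$ when $\Omega=\Omega'$. For $\Omega\subsetneq\Omega'$ it is computed by the open interval:
\begin{equation}\label{eq:interval}
\Ext_T^p(S_\Omega,S_{\Omega'})\cong\rH^{p-2}\big((\Omega,\Omega')\big).
\end{equation}

\section{The Simple Modules}

\subsection{Sheaves on Orbit Closures}

Let $\Omega$ be a Schubert polytope and $\cF=\cF(\Omega)$. By adjunction and Theorem \ref{thm:difference} on $Z_\cF$, every generalized permutahedron $P$ satisfies
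\begin{equation}\label{eq:test}
\Ext_T^p(\cL_P^{-1},\cE_\Omega)\cong\Ext_T^p(\cL_\Omega|_{Z_\cF},\cL_P|_{Z_\cF})\cong\rH^{p-1}\big(C(\Omega)\setminus P^\cF\big).
\end{equation}

\begin{proposition}\label{prop:dual}
Let $\Omega$ be a Schubert polytope and $\Theta\in\bS$. Suppose that $\Theta\subseteq[0,1]^n$ or that $\Omega$ is cuspidal. Then
\[\Ext_T^p(\cL_\Theta^{-1},\cE_\Omega)=\begin{cases}\kk&\text{if $\Theta=\Omega$ and $p=0$,}\\0&\text{otherwise.}\end{cases}\]
\end{proposition}

\begin{proof}
Write $C=C(\Omega)$ and use \eqref{eq:test}. The case $\Theta=\Omega$ is immediate. Conversely, suppose that some group is nonzero. Then $C$ meets $\Theta^\cF$, so $r_\Theta(F)=r_\Omega(F)$ for all $F\in\cF$. Therefore $C\setminus\Theta^\cF=C\setminus\Theta$. By Lemma \ref{lem:contractible}, this set must be empty, so $C\subseteq\Theta$.

If $\Omega$ is cuspidal, then every coordinate takes both values $0$ and $1$ on $C$. Since $\Theta$ lies in some unit cube, it lies in $[0,1]^n$ under either hypothesis. It follows that $\Theta^\cF\subseteq C$. Hence $\Theta^\cF=C$, and Lemma \ref{lem:core} gives $\Theta=\Omega$.
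\end{proof}

For $E\subseteq[n]$, let $X_E$ be the permutahedral variety of the same type on the coordinates $E$, with $X_\emptyset$ a point. The forgetful map $\pi:X\to X_E$ is flat and satisfies $R\pi_*\cO=\cO$ \cite{CT,San}. It pulls back $\cL_Q$ to the line bundle of $Q\times\{0\}$.

\begin{theorem}[Theorem \ref{main:simples}]\label{thm:simples}
Let $E$ be the set of non-constant coordinates of $\Omega$, and let $\overline\Omega$ be the projection of $\Omega$ to $\RR^E$. Then
\[S_\Omega\cong\pi^!\cE_{\overline\Omega}=\pi^*\cE_{\overline\Omega}\otimes\omega_{X/X_E}[\dim X-\dim X_E].\]
\end{theorem}

\begin{proof}
For $E=[n]$ this is Proposition \ref{prop:dual}. In general, we have
\[\RHom(\cL_\Theta^{-1},\pi^!\cE_{\overline\Omega})=\RHom(R\pi_*\cL_\Theta^{-1},\cE_{\overline\Omega}).\]
If every coordinate outside $E$ is constant on $\Theta$, then $\cL_\Theta$ is pulled back from a Schubert polytope in $\RR^E$. By the cuspidal case, the right side is $\kk$ when $\Theta$ is a translate of $\Omega$ and is zero otherwise.

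If some coordinate outside $E$ is not constant on $\Theta$, then no translate of $\Theta$ lies in $\Xi\times\{0\}$ for a Schubert polytope $\Xi\subseteq\RR^E$. By Lemma \ref{lem:contractible},
\[\RHom(\cL_\Xi^{-1},R\pi_*\cL_\Theta^{-1})=\RHom(\cL_\Theta,\cL_{\Xi\times\{0\}})=0.\]
Theorem \ref{thm:sanchez} for $X_E$ now gives $R\pi_*\cL_\Theta^{-1}=0$.
\end{proof}

\subsection{Relation to Castravet and Tevelev's Collection}

In type $A$, a cuspidal Schubert polytope amounts to an ordered set partition $(B_1,\ldots,B_t)$ of $[n]$ together with integers $0<a_i<|B_i|$. Its sheaf $\cE_\Omega$ is the line bundle
\[\cL_{\Delta_{a_1}(B_1)}^{-1}\boxtimes\cdots\boxtimes\cL_{\Delta_{a_t}(B_t)}^{-1}\]
on the stratum $\Perm_{B_1}\times\cdots\times\Perm_{B_t}$. The line bundles of the hypersimplices are the bundles $G_a$ of \cite{CT}. So the $\cE_\Omega$ are precisely the members of the collection $\hat{\mathbb{G}}$ constructed there.

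\begin{corollary}
The collection of Castravet and Tevelev consists of the simple modules of the Schubert algebra indexed by the loopless and coloopless Schubert matroids.
\end{corollary}

This also explains why their collection is full in the cuspidal category. An object is killed by all forgetful pushforwards exactly when its module vanishes at every non-cuspidal $\Theta$. Such an object is built from the cuspidal simple modules.

\section{Extensions and Koszulity}

\subsection{The Calculation on One Block}

\begin{lemma}\label{lem:block}
Let $B$ be a block of size $b$, let $0\le a,a'\le b$, and let $\varepsilon^-,\varepsilon^+\in\{0,1\}$. Put
\[P=\Delta_{a'}(B)+\varepsilon^-\Delta_1(B)-\varepsilon^+\Delta_1(B)\quad\quad\text{and}\quad\quad Q=\Delta_a(B).\]
Then $\Ext_T^*(\cL_P,\cL_Q)$ vanishes unless $a'-a=\varepsilon^+-\varepsilon^-$. In that case it lies in a single degree, given by the table
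\[\begin{array}{c|cccc}
(\varepsilon^-,\varepsilon^+)&(0,0)&(0,1)&(1,0)&(1,1)\\\hline
\text{degree}&0&b-a-1&a-1&b-1\\
\text{dimension}&1&\binom{b-1}{a}&\binom{b-1}{a-1}&1
\end{array}\]
\end{lemma}

\begin{proof}
Unless $a'-a=\varepsilon^+-\varepsilon^-$, the two polytopes have different coordinate sums and are disjoint. In the case $(0,0)$ they are equal.

In the case $(1,1)$ we have $P=Q+R$, where $R=\Delta_1(B)-\Delta_1(B)$. Cancelling $\cL_Q$ leaves $\rH^{p-1}(R\setminus\{0\})$. The origin is a relative interior point of the $(b-1)$-dimensional polytope $R$, so this is $\kk$ in degree $p=b-1$.

In the case $(0,1)$ we have $P=\Delta_{a+1}(B)-\Delta_1(B)$. All coordinates are at most $1$ on $P$, so $P\setminus Q$ is covered by the convex open subsets $U_s=\{y\in P\;\vert\;y_s<0\}$. Suppose that the $U_s$ for $s$ in a non-empty set $J$ have a common point. Summing its coordinates gives $a<b-|J|$. Conversely, if $|J|\le b-a-1$, choose a vertex of $\Delta_{a+1}(B)$ that vanishes on $J$ and subtract the barycenter of $\Delta_1(J)$. This gives a common point.

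So the nerve of the cover consists of all subsets of $B$ of size at most $b-a-1$. This skeleton of a simplex has reduced cohomology only in degree $b-a-2$, of dimension $\binom{b-1}{a}$. The case $(1,0)$ follows by the substitution $y_s\mapsto1-y_s$, which replaces $a$ by $b-a$.
\end{proof}

\subsection{The Ribbon Formula}

Let $\Omega\subseteq\Omega'$ be Schubert polytopes, with essential chains $\cF$ and $\cF'$. Put
\[\varepsilon(G)=r_{\Omega'}(G)-r_\Omega(G).\]
Note that $\varepsilon(\emptyset)=0$, and that $\varepsilon([n])=0$ in type $A$.

\begin{definition}
The pair $\Omega\subseteq\Omega'$ is a \textbf{ribbon pair} if $\cG=\cF\cup\cF'$ is a chain and
\[\varepsilon=1\text{ on }\cF\setminus\cF',\quad\quad\varepsilon=0\text{ on }\cF'\setminus\cF,\quad\quad\varepsilon\in\{0,1\}\text{ on }\cF\cap\cF'.\]
\end{definition}

Whenever $\cG$ is a chain, $\Omega^\cG$ and $\Omega'^{\,\cG}$ are faces of the two cores. So on each block $B$ of $\cG$ they have factors $\Delta_{a_B}(B)$ and $\Delta_{a'_B}(B)$. In type $B$ both also have the cube of the free part as a factor.

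\begin{theorem}\label{thm:ribbon}
Let $\Omega\subseteq\Omega'$ be Schubert polytopes with $\Omega'$ cuspidal. Then $\Ext_T^*(S_\Omega,S_{\Omega'})$ vanishes unless they form a ribbon pair. For a ribbon pair it is concentrated in degree $d(\Omega')-d(\Omega)$, this degree is at most $\dim X$, and the dimension is
\[\prod_{B\,:\,a_B\ne a'_B}\binom{|B|-1}{\min(a_B,a'_B)}.\]
\end{theorem}

\begin{proof}
We first replace the simple modules by sheaves. The members of $\bS$ inside $[0,1]^n$ form a lower ideal. Restriction of representations to this ideal is exact, and its right adjoint is extension by zero. So $\RHom_T(\mathcal{K},S_{\Omega'})$ depends only on the restriction of $\mathcal{K}$. By Proposition \ref{prop:dual}, the objects $\cE_\Omega$ and $S_\Omega$ have the same restriction, and $S_{\Omega'}=\cE_{\Omega'}$. Therefore,
\[\Ext_T^*(S_\Omega,S_{\Omega'})\cong\Ext_T^*(\cE_\Omega,\cE_{\Omega'}).\]
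If $\cG$ is not a chain, then the supports are disjoint and this vanishes. Assume from now on that $\cG$ is a chain.

Resolve $\cO_{Z_\cF}$ by the Koszul complex of the divisors $D_F$. Then $R\mathcal{H}om(\cE_\Omega,\cE_{\Omega'})$ is the restriction to $Z_{\cF'}$ of
\[\cL_\Omega\otimes\cL_{\Omega'}^{-1}\otimes\bigotimes_{F\in\cF}\big[\cO\to\cO(D_F)\big].\]
The differential of a factor vanishes on $Z_{\cF'}$ if $F\in\cF'$. The remaining divisors meet $Z_{\cF'}$ transversally in $Z_\cG$. So this complex is quasi-isomorphic to
\[\bigoplus_{\cF\setminus\cF'\,\subseteq\,J\,\subseteq\,\cF}\Big(\cL_\Omega\otimes\cL_{\Omega'}^{-1}\otimes\cO\big(\textstyle\sum_{F\in J}D_F\big)\Big)\Big|_{Z_\cG}[-|J|].\]

Fix $J$. For a block $B$ of $\cG$, let $\varepsilon^-$ and $\varepsilon^+$ record whether the sets just before and just after $B$ belong to $J$. By Lemma \ref{lem:conormal} and the Künneth formula, the invariant cohomology of the summand for $J$ is a tensor product with one factor as in Lemma \ref{lem:block} for each block.

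In type $B$ the free part, say of size $b$, contributes one more factor. The two cubes cancel. If the last set of $\cG$ lies in $J$, this factor is $\rH^{*-1}(\Diamond\setminus\{0\})$, which is $\kk$ in degree $b$. Otherwise it is $\kk$ in degree $0$.

The product is nonzero exactly when $a'_B-a_B=\varepsilon^+-\varepsilon^-$ for every block. Summing along the chain, this says that $\varepsilon$ is the indicator function of $J$ on $\cG$. So at most one $J$ contributes, and one does exactly for a ribbon pair. Lemma \ref{lem:block} gives the dimension.

It remains to identify the degree. Choose a flag $I$ through $\cG$. By \eqref{eq:anyflag} it defines both polytopes, so
\[d(\Omega')-d(\Omega)=\sum_{j=1}^n\varepsilon(I_j).\]
The members of $\cG$ contribute $|J|$ to this sum. At the $\ell$th position of a block of size $b$, where $0<\ell<b$, the term is
\[\varepsilon^-+\min(\ell,a'_B)-\min(\ell,a_B).\]
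This is $0$ or $1$. In the four cases of Lemma \ref{lem:block}, it equals $1$ for no $\ell$, for $\ell>a_B$, for $\ell<a_B$, and for all $\ell$, respectively. So the block contributes exactly the degree in the table. On the free part both words consist of ones, so $\varepsilon$ keeps the value it has on the last set of $\cG$, and the contribution again equals the degree found above.

Thus the total degree is $\sum_j\varepsilon(I_j)$, and every term is $0$ or $1$. There are $n$ terms, and the last one vanishes in type $A$. Hence the degree is at most $\dim X$.
\end{proof}

\begin{example}
Let $\Omega'$ be the octahedron $\Delta_2([4])$, so $d(\Omega')=4$. Each of its six square pyramids gives a one-dimensional $\Ext^1_T$. Each of its eight triangles gives a two-dimensional $\Ext^2_T$, in agreement with \eqref{eq:interval}, since a triangle lies in three pyramids. Each of its twelve edges gives a one-dimensional $\Ext^3_T$. A vertex has $\varepsilon=2$ on its set of loops and gives no extensions.
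\end{example}

\begin{proof}[Proof of Theorem \ref{main:koszul}]
By \eqref{eq:forget}, it suffices to consider $\Ext_T^p(S_\Omega,S_{\Omega'})$ for $\Omega\subsetneq\Omega'$ in $\bS$. By \eqref{eq:interval}, this depends only on the interval between them. Translate $\Omega'$ into $[0,1]^n$ and delete its constant coordinates. This preserves the interval and the function $d$, and it does not increase $\dim X$. The first statement now follows from Theorem \ref{thm:ribbon}.

A covering relation in $\bS$ gives a nonzero $\Ext^1_T$, so it raises $d$ by exactly one. Hence $d$ is a rank function on $\bS$. Give the morphism of an inclusion $\Omega\subseteq\Omega'$ the degree $d(\Omega')-d(\Omega)$. This makes $A$ non-negatively graded with semisimple degree zero part. Since $\Ext^p$ between simple modules lies in internal degree $p$, the algebra is Koszul \cite{BGS}. The same statement shows that there are no maps from $S_\Omega[d(\Omega)]$ to $S_{\Omega'}[d(\Omega')+i]$ for $i\neq0$. The simple modules generate the derived category, so we have proven (1) and (3).

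Let $e=\dim X$. The first statement bounds the global dimension by $e$. Equality holds because a skyscraper sheaf corresponds to a module and has a nonzero $\Ext^e$ with itself. The bound implies that the functor $\nu_e^{-1}=\RHom_A(A^*,-)[e]$ preserves complexes with cohomology in non-positive degrees. By Serre duality, this functor corresponds to tensoring with $\omega_X^{-1}$. Hence
\begin{equation}\label{eq:cyclic}
\Ext^p(\cT,\cT\otimes\omega_X^{-j})=0\quad\text{for all $p>0$ and $j\ge0$.}
\end{equation}
There are no negative extensions between sheaves, so every $\nu_e^{-j}(A)$ is a module. This is the definition of an $e$-representation infinite algebra, and (2) follows.
\end{proof}

\subsection{Consequences}

The first consequence is combinatorial. It is an instance of the equivalence between Koszul incidence algebras and Cohen--Macaulay intervals \cite{Polo,Wood}.

\begin{corollary}
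The Schubert matroids of rank $k$ on $[n]$, ordered by inclusion of bases, form a poset ranked by $d$ in which every interval is Cohen--Macaulay over $\kk$. The same holds for Schubert delta matroids ordered by inclusion of feasible sets.
\end{corollary}

\begin{proof}
The order complex of an open interval $(\Omega,\Omega')$ has dimension $d(\Omega')-d(\Omega)-2$. By \eqref{eq:interval} and Theorem \ref{main:koszul}, its reduced cohomology lies in that degree. Links in this complex are joins of smaller open intervals, so they have the same property.
\end{proof}

Up to the sign $(-1)^{d(\Omega')-d(\Omega)}$, the product in Theorem \ref{thm:ribbon} is the Möbius function of these posets.

\begin{corollary}
The diagonal of $X$ has a resolution
\[0\to\mathcal{K}_{\dim X}\to\cdots\to\mathcal{K}_0\to\cO_\Delta\to0,\quad\quad\mathcal{K}_p=\bigoplus_{\Omega,\Omega'}\Ext^p(S_\Omega,S_{\Omega'})^*\otimes\cL_\Omega\boxtimes\cL_{\Omega'}^{-1},\]
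where the sum is over translation classes with $d(\Omega')-d(\Omega)=p$.
\end{corollary}

\begin{proof}
The multiplicities in the minimal projective bimodule resolution of $A$ are the extension groups between simple modules \cite{Hap}. The tilting equivalence on $X\times X$ takes the bimodule $A$ to $\cO_\Delta$ \cite{King}.
\end{proof}

The bundle $\omega_X^{-1}$ is nef and big. Its polytope is $\conv(e_i-e_j)$ in type $A$ and $\conv(\pm e_i)$ in type $B$.

\begin{corollary}
The algebra $\bigoplus_{j\ge0}\Hom(\cT,\cT\otimes\omega_X^{-j})$ is a non-commutative crepant resolution of the anticanonical ring $\bigoplus_{j\ge0}H^0(X,\omega_X^{-j})$.
\end{corollary}

\begin{proof}
The total space of $\omega_X$ is a projective crepant resolution of the spectrum of this Gorenstein toric ring. By \eqref{eq:cyclic}, the pullback of $\cT$ is a tilting bundle on it. The endomorphism algebra of a tilting bundle on a crepant resolution is a non-commutative crepant resolution \cite{IW}.
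\end{proof}

\section{Minimal Resolutions of Matroids}

In this section $X=\Perm_n$. Recall that a \textbf{cyclic flat} of a matroid is a flat that is a union of circuits. The cyclic flats form a lattice $\cZ(M)$ \cite{BdM}. The join of $F$ and $G$ is the closure of $F\cup G$, and their meet is obtained from $F\cap G$ by removing its coloops. The base polytope $\BP(M)$ is cut out of the hypersimplex by the inequalities $x(F)\le\rk(F)$ for $F\in\cZ(M)$.

\subsection{The Complement of a Matroid Polytope}

\begin{proposition}\label{prop:complement}
Let $N$ be a matroid of rank $a$ on $B$, where $0<a<|B|$, and let $U=\Delta_a(B)\setminus\BP(N)$. If $N$ has a loop or a coloop, then $U$ is contractible. Otherwise, $U$ has the cohomology of the open interval $(\emptyset,B)$ in $\cZ(N)$.
\end{proposition}

\begin{proof}
In the first case $\BP(N)$ lies in the boundary of $\Delta_a(B)$, so $U$ is star-shaped about the barycenter.

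In the second case, put $f_x(F)=x(F)-\rk(F)$ for $x\in\Delta_a(B)$. For each non-empty chain $\mathcal{C}$ in $(\emptyset,B)$, let
\[U_{\mathcal{C}}=\{x\in\Delta_a(B)\;\vert\;f_x(F)>0\text{ for all }F\in\mathcal{C}\}.\]
This is a convex open subset of $U$. It is non-empty, because some vertex of $\Delta_a(B)$ satisfies $x(F)=\min(|F|,a)>\rk(F)$ for all $F\in\mathcal{C}$.

We claim that for every $x\in U$ the poset $\cZ_x=\{F\in\cZ(N)\;\vert\;f_x(F)>0\}$ is contractible. It is non-empty, and it lies in $(\emptyset,B)$ since $f_x(\emptyset)=f_x(B)=0$. Taking closures and removing coloops do not decrease $f_x$, because $0\le x_i\le1$. So submodularity of the rank gives
\[f_x(F\vee G)+f_x(F\wedge G)\ge f_x(F)+f_x(G).\]
Choose $G$ to maximize $f_x$ on $\cZ(N)$. Then $f_x(F\vee G)\ge f_x(F)$ for all $F$. The relations $F\le F\vee G\ge G$ therefore contract $\cZ_x$ to $G$.

By the claim, the complex of constant sheaves extended by zero
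\[\cdots\to\bigoplus_{|\mathcal{C}|=2}\kk_{U_{\mathcal{C}}}\to\bigoplus_{|\mathcal{C}|=1}\kk_{U_{\mathcal{C}}}\to\kk_U\to0\]
is exact at every stalk. Each $U_{\mathcal{C}}$ is contractible. Applying $\RHom(-,\kk_U)$ thus identifies $H^*(U)$ with the simplicial cohomology of the order complex of $(\emptyset,B)$.
\end{proof}

\subsection{Betti Numbers}

\begin{proof}[Proof of Theorem \ref{main:betti}]
By Theorem \ref{thm:difference} and Lemma \ref{lem:contractible}, the bundle $\cL_{\BP(M)}^{-1}$ corresponds to a representation of $\bS$ in degree zero. Its value at $\Theta$ is $\kk$ if $\BP(M)\subseteq\Theta$ and zero otherwise. Since $M$ has no loops or coloops, every such $\Theta$ is a cuspidal Schubert polytope in $[0,1]^n$. These $\Theta$ form an upper ideal, so only they occur in the minimal projective resolution. The dual of this resolution is the exact sequence we want.

By Proposition \ref{prop:dual}, the multiplicity of $\Omega$ in degree $p$ is $\dim\Ext_T^p(\cL_{\BP(M)}^{-1},\cE_\Omega)$. Let $\emptyset=F_0\subsetneq\cdots\subsetneq F_t=[n]$ be the cyclic flats of $\Omega$, and write $C(\Omega)=\prod_i\Delta_{a_i}(B_i)$. The face of $\BP(M)$ for this chain is $\prod_i\BP(M_i)$, where $M_i=(M|F_i)/F_{i-1}$. By \eqref{eq:test} and the Künneth formula,
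\[\Ext_T^*(\cL_{\BP(M)}^{-1},\cE_\Omega)\cong\bigotimes_{i=1}^t\rH^{*-1}\big(\Delta_{a_i}(B_i)\setminus\BP(M_i)\big).\]

By Proposition \ref{prop:complement}, this vanishes unless every $M_i$ has rank $a_i$ and has no loops or coloops. That condition says exactly that the $F_i$ form a chain $\cF$ in $\cZ(M)$ and that $\Omega=\Omega_\cF$. In this case $\cZ(M_i)$ is the interval $[F_{i-1},F_i]$ of $\cZ(M)$ \cite{BdM}, and the proposition gives the formula.
\end{proof}

A matroid with loops or coloops is handled by deleting them and pulling back along the forgetful map.

\begin{example}
The proper non-empty cyclic flats of the Fano matroid $M$ are its seven lines $\ell$. The interval $(\emptyset,[7])$ consists of seven points, and all other open intervals are empty. So the minimal resolution is
\[0\to\cL_{\BP(M)}\to\bigoplus_{\ell}\cL_{\Omega_\ell}\to\cL_{\Delta_3([7])}^{\oplus6}\to0,\]
where $\Omega_\ell$ is the polytope of the rank three matroid whose only non-basis is $\ell$.
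\end{example}

\section{What about other toric varieties?}\label{sec:other}

Our arguments use the fact that, in types $A$ and $B$, the vertex cones of the fan meet unit cubes in generalized permutahedra. We have not extended the results to the other root systems, and we have not treated the stellahedral variety.

Bakhtary \cite{Bak} recently proved that a blow-up has a tilting bundle whenever the base and the smooth center do. This produces tilting bundles on many toric varieties, although it does not control the global dimension of their algebras. To our knowledge it remains open whether every smooth projective toric variety has a tilting bundle, even in dimension three.

\end{document}
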